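\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{\mathcal L}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator*{\res}{res}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[]{A short proof of the functional equation \\ of the standard twist in half-integral weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Kaczorowski and Perelli proved a functional equation of Hurwitz-Lerch type for the standard twist $F(s,\alpha)$ of the $L$-function of a half-integral weight cusp form. We obtain their theorem, for all weights, all levels and all $\alpha>0$, by computing a single loop integral in two ways, as in Riemann's first proof of the functional equation of $\zeta(s)$. The argument needs no Mellin-Barnes integrals, no bounds on vertical strips and no previous knowledge of the standard twist. The meromorphic continuation of $F(s,\alpha)$, its poles and its residues come from the same integral.

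\smallskip
{\bf Mathematics Subject Classification (2020):} 11M41, 11F66, 11F37

\smallskip
{\bf Keywords:} standard twist, half-integral weight, Hurwitz-Lerch functional equation, Hankel contour

\section{Introduction}

{\bf 1.1.~Motivations.} Let $s=\sigma+it$ and $e(x)=e^{2\pi ix}$. The standard twist of an $L$-function $F(s)=\sum a(n)n^{-s}$ of degree 2 is
\[
F(s,\alpha)=\sum_{n=1}^\infty \frac{a(n)}{n^s}e(-\alpha\sqrt n) \qquad (\alpha>0,\ \sigma>1).
\]
Kaczorowski and Perelli developed its theory, in every degree, as a tool for classifying the Selberg class; see \cite{KP05} and \cite{KP16}. In \cite{KP20} they found an exact functional equation for $F(s,\alpha)$ when $F(s)$ comes from a cusp form of half-integral weight.

\smallskip
Their proof inserts a smoothing factor $e^{-\sqrt n/X}$, applies Mellin inversion, splits the $\Gamma$-factors of $F(s)$ into a sum and evaluates the resulting Mellin-Barnes integrals. The formula so obtained holds outside the half-plane $\sigma>1$, and may contain terms which diverge as $X\to\infty$. The smoothing is therefore removed by a second Mellin inversion. This step takes the continuation, the polar structure and the polynomial growth of $F(s,\alpha)$ from \cite{KP05} and \cite{KP16}. The extension to the whole extended Selberg class in \cite{KP21}, and the recent work \cite{KP26} on multiple twists, also rest on smoothing and on the same Mellin-Barnes integral. We know of no other approach to the theorem in the literature.

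\smallskip
Here we give a direct proof. We write down a meromorphic function $\Phi(z)$, with poles only at the points $\pm\sqrt n$, which plays the role of Riemann's $1/(e^z-1)$, and we integrate it along a loop. Shrinking the loop gives one side of the functional equation, and the residues outside the loop give the other.

\medskip
{\bf 1.2.~Definitions and notation.} Let $f$ be a cusp form of level $N$, $4|N$, and weight $\kappa=h+1/2$, where $h\geq0$ is an integer. We put
\[
\mu=\frac{\kappa-1}{2}=\frac{2h-1}{4},\qquad h^*=\max(0,h-1),\qquad \omega=i^{-\kappa},\qquad \lambda=\frac{4\pi}{\sqrt N}.
\]
Complex powers always have their principal value. The dual cusp form $f^*$ is defined by
\[
\omega f^*(z)=(-i\sqrt N z)^{-\kappa}f(-1/Nz).
\]
This is the normalization for which Hecke's functional equation reads $\Lambda_f(s)=\omega\Lambda_{f^*}(\kappa-s)$, as in \cite{KP20}; only the product $\omega f^*$ matters below. We denote the Fourier coefficients of $f$ and $f^*$ by $a(n)n^\mu$ and $a^*(n)n^\mu$, so that the normalized $L$-functions are
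\[
F(s)=\sum_{n=1}^\infty\frac{a(n)}{n^s},\qquad F^*(s)=\sum_{n=1}^\infty\frac{a^*(n)}{n^s}.
\]
At $z=iy/\sqrt N$ with $y>0$, the definition of $f^*$ becomes
\begin{equation}\label{modular}
\sum_{n=1}^\infty a(n)n^\mu e^{-\lambda n/(2y)}=\omega y^{\kappa}\sum_{n=1}^\infty a^*(n)n^\mu e^{-\lambda ny/2}.
\end{equation}
Besides \eqref{modular} we use two textbook facts, which are part of the setting of \cite{KP20} too. First, $F(s)$ and $F^*(s)$ converge absolutely for $\sigma>1$, since by Parseval's formula $a(n)$ and $a^*(n)$ are bounded in mean square. Second, $F^*(s)$ is entire, by Hecke's integral representation. See Section 5.1 of \cite{Iwa} and Section 4.3 of \cite{Miy}, respectively.

\smallskip
The remaining notation is that of \cite{KP20}. The letter $\nu$ runs over the numbers $\pm\sqrt n$ with $n\geq1$, and
\[
n_\alpha=N\alpha^2/4,\qquad \nu_\alpha=\sqrt{n_\alpha},\qquad\text{so that}\qquad \lambda\nu_\alpha=2\pi\alpha.
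\]
We set $a^*(n_\alpha)=0$ when $n_\alpha$ is not an integer. For $0\leq\ell\leq h^*$ and $\nu\neq-\nu_\alpha$ let
\begin{equation}\label{cstar}
c^*_\ell(\nu)=
\begin{cases}
-e^{i\pi\mu}a^*(\nu^2) & \text{if } \nu\geq1,\\
e^{i\pi(1/2+\ell-\mu)}a^*(\nu^2) & \text{if } -\nu_\alpha<\nu\leq-1,\\
e^{-i\pi\mu}a^*(\nu^2) & \text{if } \nu<-\nu_\alpha,
\end{cases}
\end{equation}
and define, by series which converge absolutely for $\sigma>1$,
\begin{equation}\label{dual}
\begin{split}
F^\pm_\ell(s,\alpha)&=\sum_{\pm(\nu+\nu_\alpha)>0}\frac{c^*_\ell(\nu)}{|\nu|^{1/2+\ell}\,|\nu+\nu_\alpha|^{2s-1/2-\ell}},\\
F^*_\ell(s,\alpha)&=e^{-i\pi s}F^+_\ell(s,\alpha)+e^{i\pi s}F^-_\ell(s,\alpha).
\end{split}
\end{equation}
The numbers $a_0=1,a_1,\dots,a_{h^*}$ are determined by
\begin{equation}\label{aell}
\prod_{1\leq j\leq h^*}(X+2j-1)=\sum_{\ell=0}^{h^*}a_\ell\prod_{0\leq j\leq h^*-1-\ell}(X+j),
\end{equation}
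with empty products equal to 1.

\medskip
{\bf 1.3.~Functional equation.} The following is the main theorem of \cite{KP20}. We include the continuation of $F(s,\alpha)$ in the statement, since we prove it as well.

\medskip
{\bf Theorem.} {\sl For every $\alpha>0$ the functions $F^*_\ell(s,\alpha)$, $0\leq\ell\leq h^*$, are entire, $F(s,\alpha)$ is meromorphic on $\CC$, and}
\begin{equation}\label{main}
F(s,\alpha)=\frac{\omega}{i\sqrt{2\pi}}\Big(\frac{\sqrt N}{4\pi}\Big)^{1-2s}\sum_{\ell=0}^{h^*}a_\ell\,\Gamma\big(2(1-s)-1/2-\ell\big)F^*_\ell(1-s,\alpha).
\end{equation}

\medskip
The proof in \cite{KP20} also yields the residues of $F(s,\alpha)$, and so does the present one.

\medskip
{\bf Corollary.} {\sl The only possible singularities of $F(s,\alpha)$ are simple poles at $s_\ell=3/4-\ell/2$ with $0\leq\ell\leq h^*$, and
\[
\res_{s=s_\ell}F(s,\alpha)=\frac{\omega\, i^{\ell-h}a_\ell}{2\sqrt{2\pi}}\Big(\frac{\sqrt N}{4\pi}\Big)^{1-2s_\ell}\frac{a^*(n_\alpha)}{n_\alpha^{1-s_\ell}}.
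\]
In particular, $F(s,\alpha)$ is entire if and only if $a^*(n_\alpha)=0$.}

\medskip
{\bf Remark 1.} The ingredients of the proof are classical, and our contribution is to observe that together they give \eqref{main}. Formula \eqref{basic} below is a special case of an identity of Chandrasekharan-Narasimhan \cite{CN}, whose prototype for sums of two squares was used by Hardy \cite{Har}. We derive it as Siegel \cite{Sie} does in his proof of Hamburger's theorem. The loop integral is Riemann's, see Section 2.4 of \cite{Tit}, and was applied by Hurwitz and by Lerch \cite{Ler} to their zeta functions. The operator $D^h$ of Subsection 2.3 is familiar from the Bessel functions of half-integral order; for related summation formulae of Guinand's type, with nodes $\pm\sqrt n$, see Lev-Reti \cite{LR}. The use of the binomial series in Lemma 2.1 is taken from \cite{KP20}. There the series is truncated, which also gives growth estimates; the Theorem does not need these. \qed

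\medskip
{\bf Remark 2.} The weight enters through the exponent $h+1=\kappa+1/2$ in \eqref{basic}. For half-integral $\kappa$ the singularities of $\Phi(z)$ are poles, whereas for integral $\kappa$ they would be branch points. The case $a^*(n_\alpha)\neq0$, which is the delicate one in \cite{KP20}, needs no separate treatment. It means that one pole lies inside the loop, and this is why $\nu=-\nu_\alpha$ is absent from \eqref{dual}. \qed

\section{Proof of the Theorem and the Corollary}

{\bf 2.1.~Basic formula.} Consider the holomorphic function
\[
\Phi(z)=\sum_{n=1}^\infty a(n)n^\mu e^{i\lambda z\sqrt n}\qquad(\Im z>0).
\]
We use Laplace's integral
\[
\int_0^\infty e^{-py-q/y}\frac{\dd y}{\sqrt y}=\sqrt{\frac{\pi}{p}}\,e^{-2\sqrt{pq}}\qquad(p,q>0),
\]
which follows from $\int_{-\infty}^\infty e^{-v^2}\dd v=\sqrt\pi$ by the substitution $v=\sqrt{py}-\sqrt{q/y}$ and the symmetry $y\mapsto q/(py)$. Let $x>0$. We take $p=\lambda x^2/2$ and $q=\lambda n/2$, multiply by $a(n)n^\mu$, sum over $n$ and apply \eqref{modular}. This gives
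\[
\Phi(ix)=\omega x\sqrt{\frac{\lambda}{2\pi}}\sum_{n=1}^\infty a^*(n)n^\mu\int_0^\infty y^he^{-\lambda(n+x^2)y/2}\dd y,
\]
where the integral equals $h!\,(\lambda(n+x^2)/2)^{-h-1}$. The two interchanges of sum and integral are justified by the absolute convergence of $\Phi(ix)$ and by
\begin{equation}\label{conv}
\sum_{n=1}^\infty|a^*(n)|n^{\mu-h-1}<\infty,
\end{equation}
which holds since $h+1-\mu\geq5/4$. Hence for $z=ix$ we have
\begin{equation}\label{basic}
\Phi(z)=\frac{\omega\lambda^{-\kappa}}{i\sqrt{2\pi}}\sum_{n=1}^\infty a^*(n)n^\mu R_n(z),\qquad R_n(z)=\frac{2^{h+1}h!\,z}{(n-z^2)^{h+1}}.
\end{equation}
By \eqref{conv}, this series continues $\Phi(z)$ to a meromorphic function on $\CC$, whose poles lie among the points $\nu$ and have order at most $h+1$.

\medskip
{\bf 2.2.~The loop integral.} Put
\[
w=2(1-s)-\kappa,\qquad g(z)=\big(i(z+\nu_\alpha)\big)^{-w}.
\]
The function $g(z)$ is holomorphic off the vertical cut $z=-\nu_\alpha+iy$, $y\geq0$. It equals $e^{i\pi w}y^{-w}$ on the left bank of the cut and $e^{-i\pi w}y^{-w}$ on the right bank. Take $\delta>0$ so small that the disc $|z+\nu_\alpha|\leq\delta$ contains no point $\nu\neq-\nu_\alpha$. Let $\LL$ be the loop which descends the left bank from infinity to $-\nu_\alpha+i\delta$, goes counterclockwise around this disc and returns along the right bank. Since $\Phi(z)$ decays exponentially along the cut,
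\[
I(s)=\frac1{2\pi}\int_\LL\Phi(z)g(z)\dd z
\]
is an entire function of $s$. By Cauchy's theorem it does not depend on $\delta$.

\smallskip
Suppose that $\sigma>1$, that is $\Re w<-\kappa$, and let $\delta\to0$. The circle contributes $O(\delta\cdot\delta^{-h-1}\cdot\delta^{\kappa})=O(\delta^{1/2})$. On the cut we integrate the series defining $\Phi(z)$ term by term. Since $\lambda\nu_\alpha=2\pi\alpha$ and $\mu+(w-1)/2=-s$, we obtain, with absolute convergence,
\[
I(s)=\frac{\sin\pi w}{\pi}\int_0^\infty\Phi(-\nu_\alpha+iy)y^{-w}\dd y
=\frac{\sin\pi w}{\pi}\,\Gamma(1-w)\lambda^{w-1}F(s,\alpha).
\]
By the reflection formula this is
\begin{equation}\label{cont}
F(s,\alpha)=\lambda^{1-w}\Gamma(w)I(s),
\end{equation}
which continues $F(s,\alpha)$ meromorphically to $\CC$.

\medskip
{\bf 2.3.~Functional equation.} Now we evaluate $I(s)$ by residues. Near a point $\nu=\pm\sqrt n$ we may use $u=z^2$ as a coordinate. Writing
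\[
D=-\frac1z\frac{\mathrm d}{\mathrm dz}=-2\frac{\mathrm d}{\mathrm du},
\]
for any $\varphi$ holomorphic at $\nu$ we get
\begin{equation}\label{residue}
\res_{z=\nu}R_n(z)\varphi(z)=\res_{u=n}\frac{2^hh!\,\varphi(z(u))}{(n-u)^{h+1}}=-(D^h\varphi)(\nu).
\end{equation}
The $a_\ell$ are just the coefficients of this operator:
\begin{equation}\label{operator}
D^h=\sum_{\ell=0}^{h^*}a_\ell\,z^{-h-\ell}\Big(-\frac{\mathrm d}{\mathrm dz}\Big)^{h-\ell}.
\end{equation}
This is trivial for $h=0$. For $h\geq1$, the two sides of \eqref{operator} send $z^{1-X}$ to $(X-1)z^{1-X-2h}$ times the two sides of \eqref{aell}. Thus they agree on all polynomials, and hence coincide.

\smallskip
Fix $\delta$ and suppose that $\Re w>2$, that is $\sigma<-\kappa/2$. The loop $\LL$ lies in a vertical strip and has positive distance from the set of the $\nu$'s. Hence $|z\pm\sqrt n|\gg\sqrt n$, and so
\[
R_n(z)g(z)\ll n^{-h-1}(1+|z|)^{1-\Re w},
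\]
uniformly for $z\in\LL$ and $n\geq1$. In view of \eqref{conv} we may insert \eqref{basic} into $I(s)$ and integrate term by term. For each fixed $n$ we close the loop by a large circle centered at $-\nu_\alpha$, whose contribution tends to 0 since $R_n(z)g(z)\ll|z|^{-3}$ as $|z|\to\infty$. The closed contour runs clockwise around the points $\pm\sqrt n$ different from $-\nu_\alpha$. Therefore \eqref{cont}, \eqref{residue} and $1-w-\kappa=2s-1$ give
\begin{equation}\label{compact}
F(s,\alpha)=\frac{\omega\lambda^{2s-1}}{i\sqrt{2\pi}}\sum_{n=1}^\infty a^*(n)\sum_{\substack{\nu=\pm\sqrt n\\ \nu\neq-\nu_\alpha}}i\,|\nu|^{2\mu}\,\Gamma(w)(D^hg)(\nu).
\end{equation}

\smallskip
This is already the functional equation, and it remains to write it in the notation of \eqref{main}. Let
\[
w_\ell=w+h-\ell=2(1-s)-1/2-\ell,\qquad \eta=\sgn\nu,\qquad \varepsilon=\sgn(\nu+\nu_\alpha).
\]
Then
\[
\Gamma(w)\Big(-\frac{\mathrm d}{\mathrm dz}\Big)^{h-\ell}g(z)=i^{h-\ell}\,\Gamma(w_\ell)\big(i(z+\nu_\alpha)\big)^{-w_\ell},
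\]
and $i(\nu+\nu_\alpha)$ has argument $\varepsilon\pi/2$. Since $2\mu=h-1/2$, from \eqref{operator} we obtain
\[
i\,|\nu|^{2\mu}\,\Gamma(w)(D^hg)(\nu)=\sum_{\ell=0}^{h^*}a_\ell\,\Gamma(w_\ell)\frac{e^{-i\pi\varepsilon(1-s)}\,e^{i\pi\theta_\ell(\nu)}}{|\nu|^{1/2+\ell}\,|\nu+\nu_\alpha|^{w_\ell}},
\]
where
\[
\theta_\ell(\nu)=\frac{1+\eta(h-\ell)+\varepsilon(\ell+1/2)}{2}=
\begin{cases}
1+\mu & \text{if } \nu\geq1,\\
1/2+\ell-\mu & \text{if } -\nu_\alpha<\nu\leq-1,\\
-\mu & \text{if } \nu<-\nu_\alpha.
\end{cases}
\]
By \eqref{cstar} we have $a^*(\nu^2)e^{i\pi\theta_\ell(\nu)}=c^*_\ell(\nu)$. So in \eqref{compact} the sum multiplying $a_\ell\Gamma(w_\ell)$ is the series $F^*_\ell(1-s,\alpha)$ of \eqref{dual}, which converges absolutely since $1-\sigma>1$. This proves \eqref{main} for $\sigma<-\kappa/2$. The next lemma extends it to all $s$ and completes the proof of the Theorem.

\medskip
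{\bf Lemma 2.1.} {\sl Each series $F^\pm_\ell(s,\alpha)$ continues to an entire function.}

\medskip
{\it Proof.} Fix an integer $M>n_\alpha$, put $\rho=1/2+\ell-2s$ and consider the entire function $F^*_M(s)=F^*(s)-\sum_{n<M}a^*(n)n^{-s}$. Apart from finitely many entire terms and a constant factor, for $\sigma>1$ the series $F^\pm_\ell(s,\alpha)$ equals
\begin{equation}\label{binomial}
\sum_{n\geq M}\frac{a^*(n)}{n^s}\Big(1\pm\frac{\nu_\alpha}{\sqrt n}\Big)^\rho=\sum_{r=0}^\infty\binom{\rho}{r}(\pm\nu_\alpha)^rF^*_M(s+r/2).
\end{equation}
The rearrangement is allowed because for $|\rho|\leq B$ we have
\begin{equation}\label{majorant}
\Big|\binom{\rho}{r}\Big|\leq\binom{B+r-1}{r}\quad\text{and}\quad
\sum_{r=0}^\infty\binom{B+r-1}{r}\Big(\frac{\nu_\alpha}{\sqrt M}\Big)^r=\Big(1-\frac{\nu_\alpha}{\sqrt M}\Big)^{-B}.
\end{equation}
Moreover $F^*_M(s)\ll M^{-\sigma}$ for $\sigma\geq2$, so $F^*_M(s+r/2)\ll M^{-r/2}$ uniformly for $r\geq0$ and $s$ in any compact subset of $\CC$. By \eqref{majorant} the right hand side of \eqref{binomial} converges uniformly on compact sets, and is therefore entire. \qed

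\medskip
{\bf 2.4.~Proof of the Corollary.} By \eqref{cont}, the poles of $F(s,\alpha)$ are simple and can occur only where $w=-m$ with an integer $m\geq0$. At such a point $g(z)=(i(z+\nu_\alpha))^m$ is a polynomial, so the integrals over the two banks cancel. By \eqref{basic} and \eqref{residue} the circle gives
\[
I(s)=i\res_{z=-\nu_\alpha}\Phi(z)g(z)=-\frac{\omega\lambda^{-\kappa}}{\sqrt{2\pi}}\,a^*(n_\alpha)n_\alpha^\mu\,(D^hg)(-\nu_\alpha).
\]
By \eqref{operator}, $(D^hg)(-\nu_\alpha)$ vanishes unless $m=h-\ell$ with $0\leq\ell\leq h^*$, that is unless $s=s_\ell$. In that case it equals $a_\ell\,i^m m!\,\nu_\alpha^{-h-\ell}$. As a function of $s$, $\Gamma(w)$ has residue $(-1)^{m+1}/(2\,m!)$ there, and the stated formula follows from \eqref{cont}. The last assertion holds because $a_0=1$. \qed

\end{document}
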